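\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{The largest classes of moment functions for binomial and Poisson left-tail domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
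\maketitle

\begin{abstract}
Let $S_n$ be a sum of $n$ nonnegative random variables (r.v.'s) whose means add up to at least $m$ and whose second moments add up to at most $s$. Pinelis proved that $\E f(S_n)\le\E f(\eta)$, with $\eta$ a scaled binomial or Poisson r.v., for a class of functions $f$ that contains $(w-\cdot)_+^\al$ for $\al\ge3$. For each of these two bounds we determine the largest shift-invariant class of functions for which it holds. In particular, the Poisson bound is valid exactly for $\al\ge2$, and the binomial bound exactly for $\al\ge\al_*=2.41\dots$. Both bounds are proved for dependent summands whose conditional moments may be random and are restricted only through their sums. Under the original hypothesis, the exponent $2$ is shown to be admissible in the binomial bound once an independent exponential r.v.\ is added to both sides. This lowers the factor in the resulting tail comparison from $2e^3/9$ to $e^2/2$. No computer algebra is used.
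\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60E15; secondary 60G42, 60G48.

\noindent\emph{Keywords:} probability inequalities, left tails, generalized moments, martingales, binomial domination, Poisson domination.

\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be nonnegative r.v.'s and $S_n:=X_1+\dots+X_n$. Suppose for the moment that the summands are independent, with $\sum_i\E X_i=m>0$ and $\sum_i\E X_i^2=s$. Put
\[
h:=s/m,\qquad \la:=m^2/s .
\]
Let $\Si_n$ and $\Si_\infty$ be r.v.'s such that $\Si_n/h$ is binomial with parameters $n$ and $\la/n$, and $\Si_\infty/h$ is Poisson with parameter $\la$. Let $Z$ be standard normal.

Pinelis and Utev \cite{PU} showed that $\E f(S_n)\le\E f(\Si_\infty)$ for decreasing exponential functions $f$. One consequence is $\P(S_n\le x)\le\exp\{-(m-x)^2/(2s)\}$ for $x\le m$, which was found again by Maurer \cite{maurer}.

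Bounds of this kind can exceed the tail of the dominating r.v.\ by an unbounded factor. The remedy, which goes back to Eaton \cite{eaton} and was developed in \cite{pin98,bentkus,pin06}, is to use the functions
\[
f_{w,\al}(x):=(w-x)_+^\al,\qquad w\in\R,\ \al>0,
\]
or their reflections. The smaller the admissible exponent $\al$, the better the tail bound. For right tails of martingales with differences bounded from above, Bentkus \cite{bentkus} obtained binomial domination with $\al=2$, and hence a tail comparison with the factor $e^2/2$.

For the left tail of $S_n$, the strongest result known to us is that of Pinelis \cite[Theorem~2.4]{pin16}:
\begin{equation}\label{eq:old}
\E f(S_n)\le\E f(\Si_n)\le\E f(\Si_\infty)\le\E f(m+Z\sqrt s)
\end{equation}
for all $f$ in a class $\F_3$, which corresponds to $\al=3$. The last inequality in \eqref{eq:old}, and the inequality between the two extreme terms, are proved there for a wider class $\F_2$, which corresponds to $\al=2$. Some dependence is allowed, provided that each conditional moment has a nonrandom bound. The key lemma behind the binomial and Poisson bounds in \cite{pin16} is verified by computer algebra. (The recent work on the conjectures of Feige and Samuels, such as \cite{fu,ling}, concerns a different problem: right tails under constraints on the means alone.)

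Here we find out exactly how far the binomial and Poisson bounds extend. For the Poisson bound the answer is $\F_2$. For the binomial bound it is a cone $\G$, strictly between $\F_3$ and $\F_2$, which is described by one quadratic inequality. We also weaken the dependence hypothesis, and we obtain the factor $e^2/2$ for the binomial tail even though the exponent $2$ is not admissible.

\section{Summary and discussion}

From now on, $m$ and $s$ are positive numbers, and the nonnegative r.v.'s $X_1,\dots,X_n$ are adapted to a filtration $\A_0\subseteq\dots\subseteq\A_n$.

\begin{definition}
The \emph{predictable $(m,s)$-condition} holds if, almost surely (a.s.),
\[
\sum_{i=1}^n\E(X_i|\A_{i-1})\ge m\quad\text{and}\quad\sum_{i=1}^n\E(X_i^2|\A_{i-1})\le s .
\]
The \emph{nonrandom $(m,s)$-condition} holds if $\E(X_i|\A_{i-1})\ge m_i$ and $\E(X_i^2|\A_{i-1})\le s_i$ a.s.\ for some nonnegative constants with $\sum_i m_i\ge m$ and $\sum_i s_i\le s$.
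\end{definition}

The nonrandom condition is the hypothesis of \cite{pin16}. The predictable one is weaker, and is of the type used by Freedman \cite{freedman}. By the Cauchy--Schwarz inequality, either condition implies $\la\le n$, so that $\Si_n$ is well defined.

\begin{definition}
Let $\F_2$ be the class of differentiable functions $f\colon\R\to\R$ whose derivative is nonpositive, nondecreasing, and concave. Let $\F_3$ consist of those $f\in\F_2\cap C^2$ for which $f''$ is convex. Let $\G$ consist of those $f\in\F_2$ for which
\begin{equation}\label{eq:G}
B^2\le2AC\quad\text{for all }y\in\R\text{ and }t>0,
\end{equation}
where
\begin{align*}
A&:=f(y)-2f(y+t)+f(y+2t),\\
B&:=t\,[f'(y+2t)-f'(y+t)],\\
C&:=f(y+t)-f(y+2t)+tf'(y+2t).
\end{align*}
\end{definition}

The classes $\F_2$ and $\F_3$ are the classes $\F_-^{1:2}$ and $\F_-^{1:3}$ of \cite{pin16}. Since $A,C\ge0$ for convex $f$, condition \eqref{eq:G} says that the quadratic form
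\[
Q_f(u,v):=Au^2+2Buv+2Cv^2
\]
is nonnegative. This form is linear in $f$. So $\G$, like $\F_2$, is a convex cone, invariant under shifts and positive rescalings of the argument.

Our main result is the following.

\begin{theorem}\label{th:main}\
\begin{enumerate}[(I)]
\item Under the predictable $(m,s)$-condition,
\begin{alignat}{2}
\E f(S_n)&\le\E f(\Si_n)&&\text{for all }f\in\G,\label{eq:bin}\\
\E f(S_n)&\le\E f(\Si_\infty)\quad&&\text{for all }f\in\F_2.\label{eq:poi}
\end{alignat}
\item Conversely, fix $n\ge2$ and any function $f\colon\R\to\R$. Suppose that the inequality in \eqref{eq:bin} holds for every shift $f(y+\cdot)$, all $m,s>0$, and all independent, finitely-valued, nonnegative $X_1,\dots,X_n$ with $\sum_i\E X_i\ge m$ and $\sum_i\E X_i^2\le s$. Then $f\in\G$.
\item Fix $n\ge1$. If the inequality in \eqref{eq:poi} holds in the same sense, with a finite right-hand side, then $f\in\F_2$.
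\end{enumerate}
\end{theorem}

All proofs are in Section~\ref{proofs}.

\begin{remark}
Bound \eqref{eq:bin} is attained by the summands of $\Si_n$, and \eqref{eq:poi} is approached by them as $n\to\infty$. By \eqref{eq:poi} and the last inequality in \eqref{eq:old}, the normal bound on $\F_2$ also holds under the predictable condition.
\end{remark}

To locate the power functions in these classes, let $\al_*$ be the least $\al\ge2$ such that
\begin{equation}\label{eq:alpha}
\al^2r^2+4\le2(1+r)^\al\quad\text{for all }r\ge1 .
\end{equation}

\begin{proposition}\label{prop}
One has $\F_3\subset\G\subset\F_2$. Moreover, $f_{w,\al}\in\F_2$ if and only if $\al\ge2$, and $f_{w,\al}\in\G$ if and only if $\al\ge\al_*$. Finally, $2.41<\al_*<2.42$.
\end{proposition}

A comment in the arXiv source file of \cite{pin16} already records that the binomial bound fails on $\F_2$. The next theorem shows that smoothing at the scale of one lattice step removes this failure.

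\begin{theorem}\label{th:smooth}
Let $\xi$ be a standard exponential r.v., independent of $S_n$ and $\Si_n$. Under the nonrandom $(m,s)$-condition,
\[
\E f(S_n+h\xi)\le\E f(\Si_n+h\xi)\quad\text{for all }f\in\F_2 .
\]
\end{theorem}

This theorem also contains the first inequality in \eqref{eq:old}. Indeed, if $g\in\F_3$, then $f:=g-hg'\in\F_2$ and $\E f(\cdot+h\xi)=g$.

Turning to tails, put
\[
P_\al(\eta;x):=\inf_{w>x}\frac{\E(w-\eta)_+^\al}{(w-x)^\al},\qquad c_\al:=\Gamma(\al+1)(e/\al)^\al .
\]
The quantity $P_\al(\eta;x)$ is nondecreasing in $\al$ \cite[Proposition~3.5]{pin09}. For $\eta\in\{\Si_n,\Si_\infty\}$, let $L(\eta;x):=0$ if $x<0$, and
\[
L(\eta;(j+t)h):=\P(\eta\le jh)^{1-t}\,\P(\eta\le(j+1)h)^t
\]
for integers $j\ge0$ and $t\in[0,1)$. Thus $L(\eta;x)=\P(\eta\le x)$ when $x$ is a multiple of $h$.

\begin{corollary}\label{cor}
Let $x\in\R$.
\begin{enumerate}[(I)]
\item Under the predictable $(m,s)$-condition,
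\begin{align}
\P(S_n\le x)&\le P_{\al_*}(\Si_n;x)\le c_{\al_*}L(\Si_n;x),\label{eq:tb}\\
\P(S_n\le x)&\le P_2(\Si_\infty;x)\le\tfrac{e^2}2\,L(\Si_\infty;x).\label{eq:tp}
\end{align}
\item The first inequality in \eqref{eq:tb} becomes false in general if $\al_*$ is replaced by any smaller exponent, even for two independent summands. The same is true of the exponent $2$ in the first inequality in \eqref{eq:tp}, even for one summand.
\item Under the nonrandom $(m,s)$-condition,
\[
\P(S_n\le x)\le\tfrac{e^2}2\,L(\Si_n;x).
\]
\end{enumerate}
\end{corollary}

For comparison, \cite[Corollary~2.7]{pin16} gives $P_3(\Si_n;x)$ and $P_3(\Si_\infty;x)$. The corresponding factor is $c_3=2e^3/9\approx4.46$, whereas $c_{\al_*}\approx4.03$ and $c_2=e^2/2\approx3.69$.

The classes in Theorem~\ref{th:main} and the exponents in Corollary~\ref{cor} are optimal. We do not claim that the factor $e^2/2$ is. We also do not know whether part (III) of the corollary holds under the predictable condition.

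\section{Proofs}\label{proofs}

Let $\partial$ denote differentiation, $U_af(y):=f(y+a)$, and $D_a:=(U_a-I)/a$. Primes on $D_a$ denote derivatives in $a$, so that $D_a'=(U_a\partial-D_a)/a$. All these operators commute. For $f\in\F_2$, the function
\begin{equation}\label{eq:conc}
a\mapsto D_af(y)=\int_0^1f'(y+ta)\,dt
\end{equation}
is nonpositive, nondecreasing, and concave.

Let $\M:=\{(m',s')\colon m'\ge0,\ s'\ge m'^2\}$, a closed convex set. For $M=(m',s')\in\M$ with $m'>0$, let $Y_M$ equal $a:=s'/m'$ with probability $m'^2/s'$ and $0$ otherwise. Its first two moments are $m'$ and $s'$. If $m'=0$, let $Y_M:=0$. Put $T_Mf(y):=\E f(y+Y_M)$. For $m'>0$ we have $T_M=I+m'D_a$, and the first two derivatives of $T_M$ in a direction $(\dot m,\dot s)$ are
\begin{equation}\label{eq:dT}
\dot T=\dot mD_a+(\dot s-a\dot m)D_a',\qquad\ddot T=(\dot s-a\dot m)^2D_a''/m'.
\end{equation}
Every $f\in\F_2$ is Lipschitz on $[0,\infty)$, and $\E Y_M\to0$ as $m'\to0$. Hence $T_{M_1}\cdots T_{M_k}f(0)$ is continuous on $\M^k$.

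Write $f_w:=f_{w,2}$. For $f\in\F_2$, define a measure $\mu$ on $(0,\infty)$ by $2\mu((x,\infty))=f''(x+)$. Integrating twice gives $\int w\,\mu(dw)<\infty$ and
\begin{equation}\label{eq:rep}
f(x)=f(0)+f'(\infty)x+\int[f_w(x)-w^2]\,\mu(dw),\qquad x\ge0 .
\end{equation}
Unless stated otherwise, $Q_f$ is taken at $(y,t)=(0,1)$. It vanishes for affine $f$, so $Q_f(u,v)=\int\ell\,d\mu$, where
\begin{equation}\label{eq:ell}
\ell(w):=Q_{f_w}(u,v)=
\begin{cases}
u^2w_+^2,&w\le1,\\
2(u+v(w-1))^2-u^2(2-w)^2,&1\le w\le2,\\
2(u+v)^2,&w\ge2 .
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]\

\noindent\textbf{(I)}\quad We use two lemmas, which are proved after the theorem. The first is the case $n=1$ of \cite[Theorem~2.4(I)]{pin16}; see also \cite{DLS} for this extremal property of two-point laws. The second replaces the computer-assisted lemma of \cite{pin16}.

\begin{lemma}\label{lem:1}
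Let $f\in\F_2$ and $M=(m',s')\in\M$. If $X\ge0$, $\E X\ge m'$, and $\E X^2\le s'$, then $\E f(X)\le T_Mf(0)$.
\end{lemma}

\begin{lemma}\label{lem:2}
Let $f\in\G$, $M_1,M_2\in\M$, and $M:=(M_1+M_2)/2$. Then $T_{M_1}T_{M_2}f\le T_M^2f$.
\end{lemma}

Lemma~\ref{lem:2} implies that, for $f\in\G$,
\begin{equation}\label{eq:avg}
T_{M_1}\cdots T_{M_k}f(y)\le T_{\bar M}^kf(y),\qquad\bar M:=\tfrac1k(M_1+\dots+M_k).
\end{equation}
To see this, argue in the manner of Hoeffding \cite{hoeff}. The set of $k$-tuples in $\M^k$ with a given sum is compact. Among the maximizers of the left-hand side on this set, take one with the least $\sum_i|M_i|^2$. If two of its entries differed, replacing both by their midpoint would give a maximizer with a smaller sum of squares.

For $M=(m',s')$ with $0\le m'\le\sqrt{ks'}$, let $\Si_k(M)$ be the sum of $k$ independent copies of $Y_{M/k}$, with $\Si_0(M):=0$. Let $\Si_\infty(M)$ be its limit in distribution as $k\to\infty$. Put $V_k(y,M):=\E f(y+\Si_k(M))$. The second moments of $\Si_k(M)$ are bounded in $k$ and $f$ is Lipschitz on $[y,\infty)$, so $V_k\to V_\infty$. By Lemma~\ref{lem:1}, $V_k$ is nonincreasing in $m'$ for finite $k$, and hence for $k=\infty$.

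We claim that
\begin{equation}\label{eq:step}
\E V_{k-1}(y+Y_M,M')\le V_k(y,M+M')
\end{equation}
if $f\in\G$ and $k<\infty$, and also if $f\in\F_2$ and $k=k-1=\infty$. For $k=1$ this follows from Lemma~\ref{lem:1}, and for $2\le k<\infty$ it is a case of \eqref{eq:avg}.

For $k=\infty$ we pass to the accompanying Poisson law, a classical device; cf.\ \cite{utev,PU}. A convex function $g$ satisfies $g(ja)\ge g(0)+j[g(a)-g(0)]$ for all integers $j\ge0$. Hence $\E g(Y_M)\le\E g(\Si_\infty(M))$. So the left-hand side of \eqref{eq:step} is at most $\E f(y+\Si_\infty(M)+\Si_\infty(M'))$, with independent terms. This expectation is the limit of $\E f(y+\zeta_1+\dots+\zeta_N)$ as $N\to\infty$, where the $\zeta_j$ are independent and their common law is the equal mixture of the laws of $Y_{2M/N}$ and $Y_{2M'/N}$. Applying Lemma~\ref{lem:1} to each $\zeta_j$ bounds the latter expectation by $V_N(y,M+M')$. Letting $N\to\infty$ proves the claim.

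Now let $M_i=(\hat m_i,\hat s_i):=(\E(X_i|\A_{i-1}),\E(X_i^2|\A_{i-1}))$ and
\[
R_i:=\Big(\Big(m-\sum_{j\le i}\hat m_j\Big)_+,\ s-\sum_{j\le i}\hat s_j\Big),\qquad0\le i\le n .
\]
For $i\ge1$, both $M_i$ and $R_i$ are $\A_{i-1}$-measurable. By the predictable condition, a.s.,
\[
\Big(m-\sum_{j\le i}\hat m_j\Big)_+^2\le\Big(\sum_{j>i}\hat m_j\Big)^2\le(n-i)\Big(s-\sum_{j\le i}\hat s_j\Big).
\]
So $W_i:=V_{n-i}(S_i,R_i)$ is well defined, where $S_0:=0$. It is integrable, because $|W_i-f(0)|\le|f'(0)|(S_i+m)$. Apply Lemma~\ref{lem:1} to the conditional law of $X_i$, and then use \eqref{eq:step}:
\[
\E(W_i|\A_{i-1})\le V_{n-i+1}(S_{i-1},M_i+R_i)\le W_{i-1}.
\]
The last step holds because $M_i+R_i$ has the same second coordinate as $R_{i-1}$ and a first coordinate at least as large. Since $W_n=f(S_n)$ and $W_0=\E f(\Si_n)$, we obtain \eqref{eq:bin}. The same argument with $W_i:=V_\infty(S_i,R_i)$ gives \eqref{eq:poi}.

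\medskip\noindent\textbf{(II), (III)}\quad We first show that either hypothesis implies
\begin{equation}\label{eq:one}
\E f(y+X)\le(1-p)f(y)+pf(y+a)
\end{equation}
whenever $y\in\R$, $a>0$, $0<p\le1$, and $X\ge0$ is finitely-valued with $\E X\ge pa$ and $\E X^2\le pa^2$.

In case (II), let the law of $X_1$ be the mixture of the law of $X$, with weight $\vp$, and the point mass at $a$. Let $X_2=\dots=X_n=a$. Then we may take $h=a$ and $\la=n-\vp(1-p)$. Comparing the terms of order $\vp$ in \eqref{eq:bin} gives \eqref{eq:one} at the point $y+(n-1)a$, which is arbitrary. In case (III), do the same with point masses at $0$ instead of $a$, taking $h=a$ and $\la=\vp p$.

Take $X\equiv x\in(0,a)$ in \eqref{eq:one}. The choice $p=x/a$ shows that $f$ is convex, and hence continuous. The choice $p=x^2/a^2$, with $x\downarrow0$, shows that $f$ is nonincreasing. Next, let $X$ take values $a_1$ and $a_2$ with small probabilities $\vp/a_1$ and $\vp/a_2$, and be $0$ otherwise. With $a=(a_1+a_2)/2$ and $p=2\vp/a$, we get $D_{a_1}f+D_{a_2}f\le2D_af$. So $D_af(y)$ is concave in $a$.

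These three properties, and the hypothesis of (II), survive convolution with a smooth, compactly supported probability density. Also, $\F_2$ and $\G$ are closed under locally uniform convergence. Indeed, the derivatives of a convergent sequence in $\F_2$ are concave and locally uniformly bounded, so they converge locally uniformly as well. We may therefore assume that $f$ is smooth. Then $D_a''f(y)\to f'''(y)/3$ as $a\downarrow0$, whence $f'''\le0$ and $f\in\F_2$. This proves (III).

To finish (II), let $M:=(p,p)$ with $0<p<1$, and let $\dot M:=(u+v,u+2v)$. With $T:=T_M$,
\begin{equation}\label{eq:var}
T_{M+\vp\dot M}T_{M-\vp\dot M}f(y)=T^2f(y)-\vp^2(\dot T^2-T\ddot T)f(y)+o(\vp^2).
\end{equation}
Apply the hypothesis to $Y_{M+\vp\dot M}$, $Y_{M-\vp\dot M}$, and $n-2$ copies of $Y_M$. It gives $T^{n-2}(\dot T^2-T\ddot T)f\ge0$. By \eqref{eq:dT}, $\dot T=uD_1+vU_1\partial$ and $\ddot T=v^2(U_1\partial^2-2D_1')/p$. As $p\uparrow1$, we have $T\to U_1$ and
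\begin{equation}\label{eq:lim}
(\dot T^2-T\ddot T)f(y)\to(u^2D_1^2+2uvD_1U_1\partial+2v^2U_1D_1')f(y).
\end{equation}
The right-hand side is $Q_f(u,v)$ taken at $(y,1)$. So \eqref{eq:G} holds for $t=1$ and all $y$. The hypothesis is scale-invariant, so \eqref{eq:G} holds for all $t>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1}]
The case $m'=0$ is trivial. Otherwise put $a:=s'/m'$ and $\gamma:=D_a'f(0)\ge0$. By \eqref{eq:conc}, for $x\ge0$,
\[
f(x)\le f(0)+(D_af(0)-\gamma a)x+\gamma x^2,
\]
and the coefficient of $x$ is nonpositive. Now take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
By shifting, it suffices to compare the values at $0$. By continuity and rescaling, we may assume that $M_1$ and $M_2$ have positive first coordinates and that $M=(p,p)$. Write $(M_1-M_2)/2=(\dot m,\dot s)=(u+v,u+2v)$. We prove that, for every $f\in\F_2$,
\begin{equation}\label{eq:key}
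T_M^2f(0)-T_{M_1}T_{M_2}f(0)\ge Q_f(u,v).
\end{equation}
Both sides vanish for affine $f$. So, by \eqref{eq:rep}, it suffices to take $f=f_w$ with $w>0$. Define
\[
R(x_1,x_2):=w-\beta(x_1+x_2)+\gamma x_1x_2,\qquad
(\beta,\gamma):=\begin{cases}(w,w),&w\le1,\\(1,2-w),&1\le w\le2,\\(1,0),&w\ge2.\end{cases}
\]
Since $\beta\le1$ and $\gamma\ge0$, we have $R(x_1,x_2)\ge w-x_1-x_2$ on $[0,\infty)^2$. Hence $R(x_1,x_2)^2\ge f_w(x_1+x_2)$ there. Equality holds on $\{0,1\}^2$.

For independent $X_1,X_2$ with moment pairs $M_i=(m_i,s_i)$, the expectation $\E R(X_1,X_2)^2$ is a symmetric function $H(M_1,M_2)$, affine in each argument. Its bilinear part is
\[
2(\beta^2+w\gamma)m_1m_2-2\beta\gamma(m_1s_2+s_1m_2)+\gamma^2s_1s_2 .
\]
As $Y_M\in\{0,1\}$, the left-hand side of \eqref{eq:key} is at least
\[
H(M,M)-H(M_1,M_2)=(\gamma\dot s-2\beta\dot m)^2-2(\beta^2-w\gamma)\dot m^2 .
\]
This equals $u^2w^2$ for $w\le1$ and $2(u+v)^2$ for $w\ge2$. For $w=1+t$ with $t\in[0,1]$, it equals
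\[
((1+t)u+2tv)^2-2t^2(u+v)^2=2(u+vt)^2-u^2(1-t)^2 .
\]
In each case it is $\ell(w)$, by \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
If $f\in\F_3$, then $\mu$ has a nonincreasing density. By \eqref{eq:ell}, $\ell\ge0$ outside $(1,2)$, and $\ell(1+t)\ge-\ell(1-t)$ for $t\in[0,1]$. Hence $Q_f\ge0$. By shift and scale invariance, $\F_3\subset\G$. The statement about $\F_2$ is immediate, and $f_{w,\al}\in\F_3$ for $\al\ge3$.

Let $2\le\al<3$. By invariance, it suffices to decide whether $\Phi(w):=Q_{f_{w,\al}}(u,v)$ is nonnegative for all $w,u,v$. For $w\le1$ it is, since then $B=C=0$. For $w=1+1/r$ with $r\ge1$,
\[
A=r^{-\al}[(1+r)^\al-2],\qquad B=\al r^{1-\al},\qquad C=r^{-\al}.
\]
So nonnegativity for all $w\le2$ is equivalent to \eqref{eq:alpha}. This condition fails for $\al=2$.

Suppose that \eqref{eq:alpha} holds, and put $\beta:=\al-2\in(0,1)$. Then $\Phi(w)=c\int_0^w(w-z)^{\beta-1}\ell(z)\,dz$ with a constant $c>0$. For $z<2<w$,
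\[
(w-z)^{\beta-1}=\int_z^2(x-z)^{\beta-1}\nu(x)\,dx,\qquad
\nu(x):=\frac{\sin\pi\beta}\pi\,\frac{(w-2)^\beta}{(2-x)^\beta(w-x)} .
\]
This classical identity reduces to the beta integral in the variable $\frac{(x-z)(w-2)}{(2-z)(w-x)}$. Since $\ell\ge0$ on $[2,\infty)$, for $w>2$ we get
\[
\Phi(w)\ge c\int_0^2(w-z)^{\beta-1}\ell(z)\,dz=\int_0^2\Phi(x)\nu(x)\,dx\ge0 .
\]
Thus $f_{w,\al}\in\G$ if and only if \eqref{eq:alpha} holds.

Let $\psi(\al,r):=(\al^2r^2+4)/(2(1+r)^\al)$. For $\al\ge2$ and $r\ge1$, the derivative of $\ln\psi$ in $\al$ is at most $\min(r/2,1)-\ln(1+r)<0$. So \eqref{eq:alpha} holds exactly for $\al\ge\al_*$. The derivative of $\psi$ in $r$ has the sign of $-\al(\al-2)r^2+2\al r-4$. Hence, for $2<\al<8/3$, the maximum over $r\ge1$ is attained at $r=1$, where $\psi<1$, or at
\[
r_\al:=\frac{1+\sqrt{8/\al-3}}{\al-2}.
\]
Finally, $\psi(\al,r_\al)$ equals $1.002\dots$ for $\al=2.41$ and $0.994\dots$ for $\al=2.42$.
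\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $g(x):=\E f(x+h\xi)$, so that $g\in\F_2$. Decreasing the $m_i$ and increasing the $s_i$ if necessary, assume that the points $M_i:=(m_i,s_i)$ add up to $(m,s)$. Applying Lemma~\ref{lem:1} conditionally to $X_n,\dots,X_1$ in turn gives $\E g(S_n)\le T_{M_1}\cdots T_{M_n}g(0)$. It remains to prove \eqref{eq:avg} for $g$ and these points. By continuity, assume that all $m_i>0$. Call $s'/m'$ the \emph{span} of a point $(m',s')$. The following lemma is proved below.

\begin{lemma}\label{lem:3}
Let $M_1,M_2\in\M$ have positive first coordinates and spans $a\le b$, with $a\le h$. Then, for every $y$, the derivative of
\[
T_{M_1+\vp(M_2-M_1)}\,T_{M_2+\vp(M_1-M_2)}\,g(y)
\]
in $\vp$ at $\vp=0$ is nonnegative.
\end{lemma}

Number the $M_i$ in order of increasing span, and let $\bar M_k$ be the mean of the first $k$ of them. The span of $\bar M_k$ is nondecreasing in $k$ and equals $h$ for $k=n$. For $k<n$ and $0\le t\le1$, put
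\[
M'(t):=(1-t)\bar M_k+t\bar M_{k+1},\qquad M''(t):=(1-t)M_{k+1}+t\bar M_{k+1}.
\]
The span of $M'(t)$ exceeds neither $h$ nor the span of $M''(t)$. For $t<1$, the derivative of $T_{M'(t)}^kT_{M''(t)}g$ in $t$ is obtained by applying the positive operator
\[
\frac k{(k+1)(1-t)}\,T_{M'(t)}^{k-1}
\]
to the derivative in Lemma~\ref{lem:3} for the pair $M'(t),M''(t)$. So it is nonnegative, and $T_{\bar M_k}^kT_{M_{k+1}}g\le T_{\bar M_{k+1}}^{k+1}g$. Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3}]
Write $M_i=(m_i,s_i)$, and put
\[
N_1:=D_a+(b-a)D_a',\qquad N_2:=D_b+(a-b)D_b'.
\]
By \eqref{eq:dT}, the derivative in question is the value on $g$ of the operator
\[
m_2(N_1-D_b)+m_1(N_2-D_a)+m_2^2N_1D_b+m_1^2N_2D_a-2m_1m_2D_aD_b .
\]
If $a=b$, this is $(m_1-m_2)^2D_a^2$, and we are done. So assume that $a<b$. After shifting and rescaling, $y=0$ and $a=1\le h$.

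By \eqref{eq:conc}, the first two terms are nonnegative on $g$. Multiplying them by $q:=m_2/b\le1$ and $p:=m_1\le1$, respectively, we obtain the lower bound $Kg(0)$, where
\[
K:=q^2b(N_1U_b-D_b)+p^2(N_2U_1-D_1)-2pq(U_1-I)(U_b-I).
\]
The operator $K$ annihilates affine functions. So, with $k(w):=Kf_w(0)$, formula \eqref{eq:rep} gives
\[
Kg(0)=\int\E k(w-h\xi)\,\mu(dw),\qquad
\E k(w-h\xi)=\frac1h\int_0^we^{(z-w)/h}k(z)\,dz .
\]

Put
\[
\sigma:=b-1,\quad c:=p-q,\quad d:=m_2-m_1=q\sigma-c,\quad\kappa:=c-\frac{\sigma d}b=cb-\frac{p\sigma^2}b .
\]
For $w\ge b+1$, the function $f_w$ is quadratic on $[0,b+1]$, and $k(w)=2d^2$. For $w\le b+1$ we have $f_w(b+1)=f_w'(b+1)=0$. Collecting the coefficients of $f_w(0)$, $f_w(1)$, and $f_w(b)$ then gives
\begin{equation}\label{eq:k}
k(w)=c^2w_+^2+\frac{\kappa^2-c^2b^2}{\sigma^2}(w-1)_+^2+(q^2\sigma^2+2qc)(w-b)_+^2 .
\end{equation}

Consider $w\in[0,b]$, and let $\Lambda(w):=w-b(w-1)_+/\sigma=\min(w,(b-w)/\sigma)$. By \eqref{eq:k},
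\[
k(w)\ge c^2[w^2-(w-\Lambda(w))^2]\ge c^2w\Lambda(w)\ge0 .
\]
Integration by parts yields
\[
\int_0^be^{w-b}w\Lambda(w)\,dw=\int_0^1(1-e^{-\sigma t})\,dt+\Big(1-\frac2e\Big)e^{-\sigma}.
\]
The integral on the right is at least $(1-e^{-\sigma})/2$ by concavity, and $1-2/e>1/4$. Therefore
\begin{equation}\label{eq:pos}
\int_0^be^{w-b}k(w)\,dw\ge c^2/4 .
\end{equation}

Next, for $t\in[0,1]$,
\[
k(b+t)=(\kappa(1-t)-dt)^2+d^2t^2-2cd\,t(1-t).
\]
Indeed, both sides are quadratic in $t$, equal to $\kappa^2$ at $t=0$ and to $2d^2$ at $t=1$. Their slopes at $0$ are $2(\kappa^2-c^2b)/\sigma$ and $-2\kappa^2-2(\kappa+c)d$, which agree because $b(c-\kappa)=\sigma d$.

If $cd\le0$, then $k\ge0$ everywhere and we are done. Otherwise $\tau:=2c/(2c+d)\in(0,1)$, and dropping the first square gives
\[
k(b+t)\ge-4c^2(1-\tau)\tau^{-2}\,t(\tau-t).
\]
By convexity, $\int_0^\tau e^tt(\tau-t)\,dt\le\tau^3(1+e^\tau)/12$. Hence the negative part $k_-$ of $k$ satisfies
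\begin{equation}\label{eq:neg}
\int_0^1e^tk_-(b+t)\,dt\le\frac{c^2}3\,\tau(1-\tau)(1+e^\tau)\le\frac{c^2}4 .
\end{equation}
Here we used $\tau(1-\tau)\le1/4$ and $\tau(1-\tau)e^\tau\le(\sqrt5-2)e^{(\sqrt5-1)/2}<1/2$.

Since $h\ge1$, the weight $e^{(z-b)/h}$ is at least $e^{z-b}$ for $z\le b$ and at most $e^{z-b}$ for $z\ge b$. Also, $k\ge0$ outside $(b,b+1)$. So \eqref{eq:pos} and \eqref{eq:neg} show that $\E k(w-h\xi)\ge0$ for every $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]\

\noindent\textbf{(I)}\quad The first inequalities in \eqref{eq:tb} and \eqref{eq:tp} follow from Theorem~\ref{th:main}, Proposition~\ref{prop}, and the Markov inequality. The second ones are instances of the tail comparison of \cite{pin98,bentkus}. For part (III) we need a version that takes advantage of the lattice, in the spirit of \cite{pin06}.

Rescale so that $h=1$, and let $\eta$ be $\Si_n$ or $\Si_\infty$. The case $x<0$ is trivial. So is the case $\eta=\Si_n$ with $\la=n$, in which $S_n=\Si_n=m$ a.s. In the remaining cases $\ln L(\eta;\cdot)$ is concave on $[0,\infty)$, since binomial and Poisson distribution functions are log-concave on the integers. Let $\theta$ be its right derivative at $x$, and write $L:=L(\eta;x)$. If $\theta=0$, then $L=1$ and there is nothing to prove.

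Let $\theta>0$. Then $\P(\eta\le z)\le Le^{\theta(\lfloor z\rfloor-x)}$ for all real $z$. Integrate this over $z\le w$, and use the inequality $u\le e^{u-1}$. With $t:=w-\lfloor w\rfloor$, we get
\[
\E(w-\eta)_+\le Le^{\theta(w-t-x)}\Big(t+\frac1{e^\theta-1}\Big)\le\frac{\gamma L}\theta\,e^{\theta(w-x)},
\]
where
\[
\gamma:=\exp\Big\{\frac\theta{e^\theta-1}-1\Big\}\le1 .
\]
For $\al>1$ we have $(w-\eta)_+^\al=\al(\al-1)\int_0^\infty z^{\al-2}(w-z-\eta)_+\,dz$, so
\begin{equation}\label{eq:lat}
\E(w-\eta)_+^\al\le\gamma L\,\Gamma(\al+1)\theta^{-\al}e^{\theta(w-x)}\quad\text{for all }w .
\end{equation}
Taking $w=x+\al/\theta$ gives $P_\al(\eta;x)\le\gamma c_\al L$.

\medskip\noindent\textbf{(II)}\quad By the monotonicity of $P_\al$ in $\al$, it suffices to consider $2<\al<\al_*$ in the binomial case and $1<\al<2$ in the Poisson case.

In the binomial case, \eqref{eq:alpha} fails for some $r>1$. So $f:=f_{w,\al}$, with $w:=1+1/r\in(1,2)$, has $Q_f(u,v)<0$ for some $u,v$. This $f$ is smooth near $0$, $1$, and $2$, so \eqref{eq:var} and \eqref{eq:lim} apply at $y=0$. They provide points $M_1,M_2\in\M$ with midpoint $M$ and with spans $a,b$ arbitrarily close to $1$, such that $\Delta(1)<0$, where
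\[
\Delta(\rho):=T_{\rho M}^2f(0)-T_{\rho M_1}T_{\rho M_2}f(0).
\]
In particular, we may assume that $\max(a,b)<w<a+b$.

Multiplication by $\rho$ does not change spans. Hence $\Delta(\rho)=\rho\Delta_1+\rho^2\Delta_2$, where $\Delta_1\ge0$ by \eqref{eq:conc}. Thus $\Delta(\rho)\le\rho^2\Delta(1)<0$ for $\rho\ge1$. Increase $\rho$ until one of $Y_{\rho M_1},Y_{\rho M_2}$ becomes a constant, say $Y_{\rho M_1}=a$. The sum $S_2$ of these two independent r.v.'s then lies in $\{a,a+b\}$, and
\[
\P(S_2\le a)=\frac{\E f(S_2)}{(w-a)^\al}>\frac{\E f(\Si_2)}{(w-a)^\al}\ge P_\al(\Si_2;a).
\]

In the Poisson case, let $m=s=\la\downarrow0$, fix $\delta\in(0,1)$, and put $x:=(1-\delta)\la$. Let $X_1$ be the two-valued r.v.\ with moments $m,s$ and lower value $x$. Then
\[
\P(X_1\le x)=\frac{\la-\la^2}{\la-\la^2+\delta^2\la^2}=1-\delta^2\la+O(\la^2).
\]
On the other hand, the choice $w=1/\delta$ gives
\[
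P_\al(\Si_\infty;x)\le1+\la\,[(1-\delta)^\al-1+\al\delta(1-\delta)]+O(\la^2).
\]
The expression in brackets is $\frac12\al(\al-3)\delta^2+O(\delta^3)$. For $1<\al<2$ and small $\delta$, it is less than $-\delta^2$.

\medskip\noindent\textbf{(III)}\quad Keep the notation of part (I), with $\eta=\Si_n$. The factor $\gamma$ is decreasing in $\theta$. Also, $\ln\gamma\le-\theta/2+\theta^2/12$, because $z\coth z\le1+z^2/3$.

If $\theta\ge1/2$, then $\gamma\le e^{-11/48}<9/(4e)=c_2/c_3$. Hence
\[
\P(S_n\le x)\le P_3(\Si_n;x)\le\gamma c_3L\le c_2L .
\]

If $\theta<1/2$, take $w:=x+1+2/\theta$. By Jensen's inequality, $\E(w-x-\xi)_+^2\ge4/\theta^2$. So the Markov inequality, Theorem~\ref{th:smooth}, and \eqref{eq:lat} with $\al=2$ give
\[
\P(S_n\le x)\le\frac{\theta^2}4\,\E(w-\xi-\Si_n)_+^2\le\frac{e^2}2\,L\,\frac{\gamma e^\theta}{1+\theta}.
\]
The logarithm of the last fraction is at most $-\theta/2+\theta^2/12+\theta^2/2$, which is negative for $0<\theta<1/2$.
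\end{proof}

\begin{thebibliography}{99}

\bibitem{bentkus}
{\sc Bentkus, V.} On Hoeffding's inequalities. {\em Ann. Probab. 32} (2004), 1650--1673.

\bibitem{DLS}
{\sc Denuit, M., Lef\`evre, C., and Shaked, M.} The $s$-convex orders among real random variables, with applications. {\em Math. Inequal. Appl. 1} (1998), 585--613.

\bibitem{eaton}
{\sc Eaton, M.~L.} A probability inequality for linear combinations of bounded random variables. {\em Ann. Statist. 2} (1974), 609--613.

\bibitem{freedman}
{\sc Freedman, D.~A.} On tail probabilities for martingales. {\em Ann. Probab. 3} (1975), 100--118.

\bibitem{fu}
{\sc Fu, W., Han, Y., Wang, G., Yan, J., Zhang, P., and Zhou, Z.} Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980, 2026.

\bibitem{hoeff}
{\sc Hoeffding, W.} On the distribution of the number of successes in independent trials. {\em Ann. Math. Statist. 27} (1956), 713--721.

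\bibitem{ling}
{\sc Ling, Z.} On Samuels' conjecture. arXiv:2608.18392, 2026.

\bibitem{maurer}
{\sc Maurer, A.} A bound on the deviation probability for sums of non-negative random variables. {\em J. Inequal. Pure Appl. Math. 4} (2003), Article 15.

\bibitem{pin98}
{\sc Pinelis, I.} Optimal tail comparison based on comparison of moments. In {\em High Dimensional Probability (Oberwolfach, 1996)}, Progr. Probab. 43. Birkh\"auser, Basel, 1998, pp.~297--314.

\bibitem{pin06}
{\sc Pinelis, I.} Binomial upper bounds on generalized moments and tail probabilities of (super)martingales with differences bounded from above. arXiv:math/0512301, 2005.

\bibitem{pin09}
{\sc Pinelis, I.} On the Bennett--Hoeffding inequality. arXiv:0902.4058, 2009.

\bibitem{pin16}
{\sc Pinelis, I.} Optimal binomial, Poisson, and normal left-tail domination for sums of nonnegative random variables. {\em Electron. J. Probab. 21} (2016). Statement numbers refer to arXiv:1503.06482.

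\bibitem{PU}
{\sc Pinelis, I.~F., and Utev, S.~A.} Sharp exponential estimates for sums of independent random variables. {\em Theory Probab. Appl. 34} (1989), 340--346.

\bibitem{utev}
{\sc Utev, S.~A.} Extremal problems in moment inequalities. In {\em Limit Theorems of Probability Theory}, Trudy Inst. Mat. 5. Nauka, Novosibirsk, 1985, pp.~56--75 (in Russian).

\end{thebibliography}

\end{document}
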